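\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Regular pullbacks of Cartier modules without test elements}
\author{Claude}
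\date{Autonomous unpublished manuscript}
\keywords{Cartier module, regular morphism, relative Cartier isomorphism, test module}
\subjclass[2020]{13A35, 14B25}

\begin{abstract}
We give short proofs of two theorems of Carvajal-Rojas and St\"abler: a regular $F$-finite morphism of locally noetherian schemes has a relative Cartier isomorphism, and its twisted inverse image commutes with test modules. For the first, we exchange one coordinate at a time. For the second, we contract Cartier submodules to the base and argue on the fibers. We need only that the test module exist on the base, and the schemes themselves need not be $F$-finite.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a regular morphism of locally noetherian $\mathbb{F}_p$-schemes, meaning that it is flat with geometrically regular fibers. We write $q=p^e$ and $q'=p^{e'}$. If $f^{(q)}\colon X^{(q)}\to Y$ is the base change of $f$ along $F^e_Y$, then $F_X^e$ factors as
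\[
X\xrightarrow{\ F^e_f\ }X^{(q)}\xrightarrow{\ G^e_f\ }X .
\]
Suppose that $f$ is \emph{$F$-finite}, i.e., that the relative Frobenius maps $F^e_f$ are finite. Then $\Omega_f$ is locally free of finite rank, even if $f$ is not of finite type. Put $\omega_f\coloneqq\det\Omega_f$ and $f^!\coloneqq\omega_f\otimes f^*$. Carvajal-Rojas and St\"abler \cite{CRS} made $f^!$ into a functor on Cartier modules and proved that it commutes with the test modules of \cite{BS}. Our purpose is to simplify both steps. The first is \cite[Theorem A]{CRS}.

\begin{theoremA}[Theorem \ref{thm.A}, \S\ref{sec.operators}]
Let $f\colon X\to Y$ be a regular $F$-finite morphism of locally noetherian schemes. There are canonical isomorphisms
\[
\alpha_e\colon\omega_f^{1-q}\xrightarrow{\sim}F_f^{e,!}\sO_{X^{(q)}},
\]
compatible with iteration. They induce natural transformations $\varkappa^e\colon F^e_{f*}f^!\to f^{(q)!}$.
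\end{theoremA}

The smooth case is classical and comes from the cohomology of the de Rham complex \cite[Theorem 7.2]{NKatz}. For $Y=\operatorname{Spec}\mathbb{F}_p$, see also \cite[Proposition A.3]{Tak} and \cite{BBST}. The content of the theorem is a change of coordinates formula, whose one-variable case over a field goes back to Tate \cite{Tate}. In \cite{CRS}, an expansion of products of derivations reduces this formula to a determinantal identity. That identity is due to Glynn \cite{Gly}; see \cite{Len,EKatz} for other proofs.

We need neither the expansion, nor the identity, nor the de Rham complex. Instead, we compute with the B\'ezoutian of the coordinates, a device of Scheja and Storch \cite{SS}. For smooth varieties, it generates the last term of the canonical filtration of $F^*F_*\sO_X$; see \cite{Sun}. When just one coordinate changes, the computation takes one line. The cancellation behind that line is the one that handles elementary matrices in \cite[\S3.1]{CRS} and \cite[\S3]{EKatz}.

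The second step is the main result of \cite{CRS}, namely \cite[Theorem B]{CRS}.

\begin{theoremB}[Corollary \ref{cor.B}]
With $f$ as above, let $\sF$ be a Cartier $\sC$-module on $Y$ whose test module exists. Then the test module of $f^!\sF$ exists, and
\[
\tau(f^!\sF,f^*\sC)=f^!\tau(\sF,\sC)
\]
inside $f^!\sF$. In particular, $\tau\circ f^!\cong f^!\circ\tau$ naturally.
\end{theoremB}

The smooth case is due to Blickle and St\"abler \cite{BS}. The proof in \cite[\S4]{CRS} assumes that $X$ and $Y$ are $F$-finite and places one of two conditions on $\sF$; see Remark \ref{rem.hyp}. It factors $f$ locally into a smooth map and a pristine one, and quotes an ascent theorem for $F$-regularity for each factor (\cite[Lemma 4.6]{Sta} and \cite[Theorem A.3]{Pristine}). The general case is then reached using sequences of test elements, twisted inverse images along finite maps, and excellence.

Our proof uses none of these. The test module is the smallest of a class of submodules, which we call \emph{large}. We show that largeness is preserved by extension and by contraction, and the theorem follows formally. Contraction was used in this way for localizations in \cite[\S1]{BS}. What makes it work for regular maps is a statement about a single fiber (Proposition \ref{prop.fiber}), which rests on the descending chain condition in a finite-dimensional vector space. Beyond basic commutative algebra, the proofs rely only on the three standard facts in Theorem \ref{thm.inputs}.

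\section{On $p$-Bases of Regular Morphisms}

\begin{theorem}\label{thm.inputs}
Let $R$ and $S$ be noetherian $\mathbb{F}_p$-algebras.
\begin{enumerate}
\item If $S$ is regular, then its Frobenius is faithfully flat \cite{Kunz}.
\item If $R\to S$ is regular, then the relative Frobenius $S\otimes_RF^e_*R\to F^e_*S$ is faithfully flat \cite{Radu,Andre}.
\item If $R\to S$ is regular, then $\Omega_{S/R}$ is flat over $S$ \cite[Proposition 5.6.2]{MR}.
\end{enumerate}
\end{theorem}

For $R\to S$ regular, we use (b) to identify $S\otimes_RF^e_*R$ with the subring
\[
A_e\coloneqq R[S^q]\subset S
\]
by means of $s\otimes F^e_*r\mapsto s^qr$.

\begin{definition}
A \emph{chart} is a regular $F$-finite homomorphism $R\to S$ of noetherian rings, together with \emph{coordinates} $x_1,\dots,x_n\in S$ whose differentials form a basis of $\Omega_{S/R}$. We allow $n=0$.
\end{definition}

For a regular $F$-finite homomorphism, $\Omega_{S/R}=\Omega_{S/A_1}$ is finitely generated and flat, hence locally free. As it is generated by exact differentials, every regular $F$-finite morphism is covered by charts. Localizations and fibers of charts are again charts, with the same coordinates.

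We use multi-index notation, with $\bm{q-1}=(q-1,\dots,q-1)$ and $\dd\bm x=\dd x_1\wedge\dots\wedge\dd x_n$. The next lemma says that coordinates form a $p$-basis. It is the $F$-finite case of Tyc's theorem \cite{Tyc}, for which the following standard argument suffices.

\begin{lemma}\label{lem.basis}
On a chart, the monomials $\bm x^{\bm i}$ with $\bm 0\le\bm i\le\bm{q-1}$ form an $A_e$-basis of $S$.
\end{lemma}

\begin{proof}
Let $e=1$. The derivations $\partial_j$ dual to the $\dd x_j$ are $A_1$-linear. Given a nontrivial relation $\sum a_{\bm i}\bm x^{\bm i}=0$, choose $\bm i$ of maximal total degree with $a_{\bm i}\neq0$. Applying $\partial_1^{i_1}\cdots\partial_n^{i_n}$ gives $i_1!\cdots i_n!\,a_{\bm i}=0$, which is absurd.

The span of the monomials is the ring $B=A_1[\bm x]$, and $\Omega_{S/B}=0$. So the kernel $I$ of $S\otimes_BS\to S$ satisfies $I=I^2$. It is generated by finitely many elements $1\otimes s-s\otimes1$, whose $p$-th powers vanish, and hence $I=0$. For each residue field $\kappa$ of $B$, the dimension of $S\otimes_B\kappa$ thus equals its own square, so $\kappa\to S\otimes_B\kappa$ is onto. By Nakayama's lemma, $B=S$.

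Base changing the case $e=1$ along $F^e_R$ shows that $A_e$ is free over $A_{e+1}$ on the $\bm x^{q\bm i}$ with $\bm 0\le\bm i\le\bm{p-1}$. The lemma follows by induction on $e$.
\end{proof}

Let $\Phi^e_{\bm x}\colon S\to A_e$ take the coefficient of $\bm x^{\bm{q-1}}$. For $\bm 0\le\bm i,\bm j\le\bm{q-1}$, we have
\[
\Phi^e_{\bm x}(\bm x^{\bm j}\bm x^{\bm{q-1}-\bm i})=\delta_{\bm i\bm j}.
\]
Therefore $\Phi^e_{\bm x}$ freely generates $\Hom_{A_e}(S,A_e)$ as an $S$-module.

\section{Twisted Inverse Image by Exchange of Coordinates}

In this section, $f\colon X\to Y$ is as in Theorem A.

\subsection{The Cartier isomorphisms}
Recall that $F_f^{e,!}$ denotes the right adjoint of $F^e_{f*}$. On a chart, the sheaf $\sH_e\coloneqq F_f^{e,!}\sO_{X^{(q)}}$ is given by $\Hom_{A_e}(S,A_e)$. We compute its transition functions.

\begin{lemma}\label{lem.change}
Let $\bm x$ and $\bm y$ be two systems of coordinates for $R\to S$, and write $\dd\bm y=u\,\dd\bm x$. Then $\Phi^e_{\bm y}=\Phi^e_{\bm x}\cdot u^{1-q}$.
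\end{lemma}

\begin{proof}
We may assume that $S$ is local. By the Steinitz exchange lemma over its residue field, we can pass from $\bm x$ to $\bm y$ by reorderings and by exchanges of a single coordinate. The formula is transitive, and it holds for reorderings because $(-1)^{q-1}=1$ in $S$. So assume that $y_j=x_j$ for $j\ge2$.

Let $\mu\colon S\otimes_{A_e}S\to S$ be multiplication, and put $\delta s=1\otimes s-s\otimes1$. The ideal $I=\ker\mu$ is generated by the $\delta x_j$, and $(\delta x_j)^q=0$. Hence $I$ kills the B\'ezoutian
\[
\Delta_{\bm x}\coloneqq\prod_{j=1}^n(\delta x_j)^{q-1}=\sum_{\bm 0\le\bm i\le\bm{q-1}}\bm x^{\bm{q-1}-\bm i}\otimes\bm x^{\bm i}.
\]
The second expression shows that $(\id\otimes\Phi^e_{\bm x})(\Delta_{\bm x})=1$. Since $z-\mu(z)\otimes1\in I$, we get
\begin{equation}\label{eq.bezout}
(\id\otimes\Phi^e_{\bm x})(z\Delta_{\bm x})=\mu(z)\qquad\text{for all }z\in S\otimes_{A_e}S.
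\end{equation}

Write $\delta y_1=\sum_ja_j\,\delta x_j$. Reading this in $I/I^2=\Omega_{S/R}$ gives $\mu(a_1)=u$. The terms with $j\ge2$ are killed by $\prod_{j\ge2}(\delta x_j)^{q-1}$, so
\[
\Delta_{\bm y}=a_1^{q-1}\Delta_{\bm x}.
\]
If $\Phi^e_{\bm y}=\Phi^e_{\bm x}\cdot v$, then \eqref{eq.bezout} yields
\[
1=(\id\otimes\Phi^e_{\bm y})(\Delta_{\bm y})=(\id\otimes\Phi^e_{\bm x})\bigl((1\otimes v)a_1^{q-1}\Delta_{\bm x}\bigr)=vu^{q-1}.\qedhere
\]
\end{proof}

To express compatibility with iteration, we use the canonical map
\[
\beta\colon\sH_{e'}\otimes F_X^{e'*}\sH_e\longrightarrow\sH_{e+e'}
\]
given by composing functionals. On a chart, it sends $g\otimes F_X^{e'*}h$ to $h'\circ g$. Here $h'\colon A_{e'}\to A_{e+e'}$ is the base change of $h$ along $F_R^{e'}$, so that $h'(rs^{q'})=r\,h(s)^{q'}$.

\begin{theorem}\label{thm.A}
There is a unique isomorphism $\alpha_e\colon\omega_f^{1-q}\to\sH_e$ that sends $(\dd\bm x)^{\otimes(1-q)}$ to $\Phi^e_{\bm x}$ on every chart. These isomorphisms satisfy
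\[
\alpha_{e+e'}=\beta\circ\bigl(\alpha_{e'}\otimes F_X^{e'*}\alpha_e\bigr),
\]
and they induce natural isomorphisms $\gamma_e\colon\omega_f^{1-q}\otimes F_f^{e*}\xrightarrow{\sim}F_f^{e,!}$.
\end{theorem}

\begin{proof}
On each chart, the rule sends a free generator to a free generator. The resulting isomorphisms glue by Lemma \ref{lem.change}. The displayed formula says that $\Phi_{\bm x}^{e+e'}=(\Phi^e_{\bm x})'\circ\Phi^{e'}_{\bm x}$, which holds on monomials because $qq'-1=q'(q-1)+(q'-1)$. Finally, $F_f^{e,!}=\sH_e\otimes F_f^{e*}$ since $F^e_f$ is finite locally free.
\end{proof}

\subsection{The Cartier operators}\label{sec.operators}
We have $f^{(q)!}=G_f^{e*}\omega_f\otimes f^{(q)*}$ and $F_f^{e*}G_f^{e*}\omega_f=\omega_f^q$. Thus $\gamma_e$ gives an isomorphism
\[
f^!=\omega_f^{1-q}\otimes F_f^{e*}f^{(q)!}\xrightarrow{\sim}F_f^{e,!}f^{(q)!}.
\]
Its adjoint is $\varkappa^e\colon F^e_{f*}f^!\to f^{(q)!}$. On a chart, $\varkappa^e$ sends $s\,\dd\bm x\otimes m$ to $\Phi^e_{\bm x}(s)\,\dd\bm x\otimes m$. This completes the proof of Theorem A.

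\subsection{The pullback of a Cartier module}
We recall the construction from \cite[\S3.3]{CRS}. A \emph{Cartier algebra} over $R$ is a graded ring $\sC=\bigoplus_{e\ge0}\sC_e$ with $\sC_0=R$ and $r\phi=\phi r^q$ for $r\in R$ and $\phi\in\sC_e$. We put $\sC_+=\bigoplus_{e>0}\sC_e$. A \emph{Cartier module} is a left $\sC$-module $M$ that is finitely generated over $R$. Each $\phi\in\sC_e$ then acts as an $R$-linear map $F^e_*M\to M$. These notions localize by the rule $\phi(m/r)=\phi(r^{q-1}m)/r$, and so they make sense on schemes.

Given any $\sO_Y$-linear map $\phi\colon F^e_{Y*}\sF\to\sF$, define $\phi^!$ as the composition
\[
F^e_{X*}f^!\sF\xrightarrow{G^e_{f*}\varkappa^e}G^e_{f*}f^{(q)!}\sF=f^!F^e_{Y*}\sF\xrightarrow{f^!\phi}f^!\sF.
\]
On a chart, we trivialize $\omega_f$ by $\dd\bm x$, so that $f^!M=S\otimes M$, with the tensor product taken over $R$. This module is additively generated by the elements $s^q\bm x^{\bm i}\otimes m$ with $\bm 0\le\bm i\le\bm{q-1}$, and
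\begin{equation}\label{eq.local}
\phi^!(s^q\bm x^{\bm i}\otimes m)=
\begin{cases}
s\otimes\phi(m)&\text{if }\bm i=\bm{q-1},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $(\phi\psi)^!=\phi^!\psi^!$. Hence $S\otimes M$ is a module over the Cartier algebra $f^*\sC=\sC\otimes_RS$, with $\phi\otimes s$ acting as $z\mapsto\phi^!(sz)$. Its Cartier submodules are the $S$-submodules stable under all $\phi^!$ with $\phi\in\sC$ homogeneous. Formula \eqref{eq.local} also shows that
\begin{equation}\label{eq.plus}
(f^*\sC)_+(S\otimes M)=S\otimes\sC_+M.
\end{equation}

\section{Commutativity with Test Modules by Contraction}

Let $M$ be a Cartier $\sC$-module over a noetherian ring $R$, and let $\p$ be a prime of $R$. The $\p$-power torsion $H^0_\p(M_\p)$ is a Cartier submodule of $M_\p$ of finite length over $R_\p$. So we may define
\[
\sigma_\p(M)\coloneqq(\sC_+)^hH^0_\p(M_\p)\qquad\text{for }h\gg0.
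\]

\begin{definition}
A Cartier submodule $N\subset M$ is \emph{large} if $\sigma_\p(M)\subset N_\p$ for all $\p$. The \emph{test module} $\tau(M)=\tau(M,\sC)$ is the smallest large submodule, if there is one. The module $M$ is \emph{$F$-regular} if $\tau(M)=M$.
\end{definition}

This is the definition of \cite{BS} and \cite[\S4]{CRS}. Indeed, $\sigma_\p(M)\subset N_\p$ holds exactly when a power of $\sC_+$ kills $H^0_\p(M_\p)/H^0_\p(N_\p)$, and the primes left out of consideration there are those with $\sigma_\p(M)=0$.

\begin{lemma}\label{lem.sigma}
Let $R\to S$ be a chart and $\q$ a prime of $S$ lying over $\p$. Then
\[
\sigma_\q(S\otimes M)\subset S_\q\otimes\sigma_\p(M),
\]
with equality if $\q$ is minimal over $\p S$.
\end{lemma}

\begin{proof}
By flatness, the $\p$-power torsion of $S_\q\otimes M$ is $S_\q\otimes H^0_\p(M_\p)$. It contains the $\q$-power torsion, and the two agree if $\q$ is minimal over $\p S$. Now apply \eqref{eq.plus} repeatedly on the chart $R_\p\to S_\q$.
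\end{proof}

The next lemma is a uniform version of the fact that ideals in regular rings are tightly closed. The last step of its proof is the argument of Hochster and Huneke for that fact \cite{HH}.

\begin{lemma}\label{lem.uniform}
Let $(S,\n)$ be a regular local ring containing a field $k$ of characteristic $p$. Let $b_1,\dots,b_r\in S$ and $0\ne c\in S$. There is $e_0$ such that, for all $e\ge e_0$ and all $w\in kb_1^q+\dots+kb_r^q$,
\[
cw\in\n^{[q]}\quad\Longrightarrow\quad w\in\n^{[q]}.
\]
\end{lemma}

\begin{proof}
Let $k_\infty\subset S_\infty$ be the perfect closures of $k$ and $S$. The sets
\[
V_e=\bigl\{v\in k_\infty b_1+\dots+k_\infty b_r\bigm| c^{1/q}v\in\n S_\infty\bigr\}
\]
form a descending chain of finite-dimensional $k_\infty$-vector spaces. Choose $e_0$ so that the chain is constant for $e\ge e_0$.

If $e\ge e_0$ and $cw\in\n^{[q]}$, then $w^{1/q}\in V_e=V_{e+e'}$ for every $e'$. Raising to the power $qq'$ gives
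\[
cw^{q'}\in\n^{[qq']}S_\infty\cap S=\n^{[qq']},
\]
as $S\to S_\infty$ is faithfully flat by Theorem \ref{thm.inputs}(a). By flatness of Frobenius, this means that $c\in(\n^{[q]}:w)^{[q']}$ for every $e'$. Since $c\neq0$, Krull's intersection theorem forces $(\n^{[q]}:w)=S$.
\end{proof}

\begin{proposition}\label{prop.fiber}
Let $R\to S$ be a chart with $(R,\p,k)$ local. Let $L$ be a Cartier module of finite length over $R$ with $\sC_+L=L$. If a Cartier submodule $N\subset S\otimes L$ agrees with $S\otimes L$ at every prime minimal over $\p S$, then $N=S\otimes L$.
\end{proposition}

\begin{proof}
Since $\sC_+L=L$, we have
\begin{equation}\label{eq.highdegree}
L=\sum_{e\ge h}\sC_eL\qquad\text{for every }h.
\end{equation}
For $e\gg0$ we have $\p\,\sC_eL\subset\sC_e\,\p^{[q]}L=0$, and so $\p L=0$. By \eqref{eq.local}, the maps $\phi^!$ on $S\otimes L$ do not change if we replace $R\to S$ by its closed fiber. We may thus assume that $R=k$.

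Suppose that $N\ne S\otimes L$. After localizing, $(S,\n)$ is a regular local ring, hence a domain, and $c(S\otimes L)\subset N$ for some $0\ne c\in S$. By Nakayama's lemma, some surjection $S\otimes L\to S/\n$ kills $N$. Since $S\otimes L$ is free, it lifts to a surjection
\[
\lambda=\sum_{j=1}^rb_j\otimes\lambda_j\colon S\otimes L\to S,\qquad b_j\in S,\quad\lambda_j\in\Hom_k(L,k),
\]
with $\lambda(N)\subset\n$. Take $e_0$ as in Lemma \ref{lem.uniform} for $b_1,\dots,b_r$ and $c$. By \eqref{eq.highdegree}, there are $e\ge e_0$, $\phi\in\sC_e$, and $m\in L$ such that
\begin{equation}\label{eq.unit}
\lambda(1\otimes\phi(m))\notin\n.
\end{equation}

Choose a subfield $E\subset k$, finite over $k^q$, such that $c$ lies in the ring $B\coloneqq E[S^q,\bm x]$. This is possible by Lemma \ref{lem.basis}. (If $k$ is $F$-finite, simply take $E=k$ and $B=S$.) Choose also a $k$-linear map $T\colon F^e_*k\to k$ with $T(1)=1$, and let $T^!\colon F^e_*S\to S$ be its pullback.

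As $E$ is a field, the pairing $(a,a')\mapsto T(aa')$ on the finite-dimensional $k$-vector space $F^e_*E$ is nondegenerate. This has two consequences. First, there are $a_j\in E$ with $\lambda_j(\phi(am))=T(a_ja)$ for all $a\in E$. Setting $w=\sum_ja_jb_j^q\in B$, we obtain
\begin{equation}\label{eq.w}
\lambda\bigl(\phi^!(z\otimes m)\bigr)=T^!(wz)\qquad\text{for all }z\in B.
\end{equation}
Second, if $(u_l)$ and $(v_l)$ are dual bases of $F^e_*E$, then
\begin{equation}\label{eq.expand}
z=\sum_l\ \sum_{\bm 0\le\bm i\le\bm{q-1}}T^!\bigl(z\,v_l\,\bm x^{\bm{q-1}-\bm i}\bigr)^q\,u_l\,\bm x^{\bm i}\qquad\text{for all }z\in B.
\end{equation}
Both identities are additive in $z$, and both follow from \eqref{eq.local} for the additive generators $z=s^qu_l\bm x^{\bm i}$ of $B$.

We conclude as in the proof of Fedder's lemma \cite{Fed}. For $z\in B$, the element $cz\otimes m$ lies in $N$, so \eqref{eq.w} gives $T^!(cwz)\in\n$. Applying \eqref{eq.expand} to $cw$ shows that $cw\in\n^{[q]}$. By Lemma \ref{lem.uniform}, $w\in\n^{[q]}$. Therefore
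\[
\lambda(1\otimes\phi(m))=\lambda\bigl(\phi^!(\bm x^{\bm{q-1}}\otimes m)\bigr)=T^!(w\bm x^{\bm{q-1}})\in T^!(\n^{[q]})\subset\n,
\]
contradicting \eqref{eq.unit}.
\end{proof}

\begin{theorem}\label{thm.large}
Let $R\to S$ be a chart and $M$ a Cartier module over $R$.
\begin{enumerate}
\item If $N\subset M$ is large, then $S\otimes N\subset S\otimes M$ is large.
\item If $N'\subset S\otimes M$ is large, then its contraction $N=\{m\in M\mid1\otimes m\in N'\}$ is large.
\end{enumerate}
Consequently, if $\tau(M)$ exists, then $\tau(S\otimes M)$ exists and equals $S\otimes\tau(M)$.
\end{theorem}

\begin{proof}
Part (a) follows from the inclusion in Lemma \ref{lem.sigma}.

In (b), $N$ is a Cartier submodule because $1\otimes\phi(m)=\phi^!(\bm x^{\bm{q-1}}\otimes m)$. Fix a prime $\p$ of $R$ and put $L=\sigma_\p(M)$. Being the kernel of $M\to(S\otimes M)/N'$, the contraction commutes with localization at $\p$. So we may assume that $(R,\p)$ is local. If $\q$ is minimal over $\p S$, then Lemma \ref{lem.sigma} gives
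\[
(S\otimes L)_\q=\sigma_\q(S\otimes M)\subset N'_\q.
\]
Proposition \ref{prop.fiber}, applied to $N'\cap(S\otimes L)$, shows that $S\otimes L\subset N'$. Thus $L\subset N$, proving (b).

Finally, $S\otimes\tau(M)$ is large by (a). By (b), every large $N'$ contains $1\otimes\tau(M)$ and hence $S\otimes\tau(M)$.
\end{proof}

An inclusion of affine open sets is a chart with $n=0$, so Theorem \ref{thm.large} shows that test modules restrict to smaller affine open sets. Moreover, largeness and containment can both be checked on stalks. Hence, if test modules exist on the members of one affine open cover of a scheme, they glue to a subsheaf that is the test module on every affine open set. This subsheaf is $\tau(\sF,\sC)$.

\begin{corollary}\label{cor.B}
Let $f\colon X\to Y$ be a regular $F$-finite morphism of locally noetherian schemes and $\sF$ a Cartier $\sC$-module on $Y$.
\begin{enumerate}
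\item If $\tau(\sF,\sC)$ exists, then so does $\tau(f^!\sF,f^*\sC)$, and it equals $f^!\tau(\sF,\sC)$, naturally in $\sF$.
\item If $\sF$ is $F$-regular, then so is $f^!\sF$. For surjective $f$, the two conditions are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), cover $f$ by charts and apply Theorem \ref{thm.large}. The equality is natural because, on a morphism $g$ of Cartier modules, both functors are given by restricting $f^!g$.

The first assertion of (b) is a special case of (a). Suppose now that $f$ is surjective and $f^!\sF$ is $F$-regular. We may take $Y$ to be affine. If $\mathcal N\subset\sF$ is large, then $f^!\mathcal N=f^!\sF$ by Theorem \ref{thm.large}(a). So $\mathcal N=\sF$ by faithful flatness.
\end{proof}

\begin{remark}\label{rem.hyp}
In \cite[\S4]{CRS}, one of two further conditions is imposed. The first is that the associated primes of the Cartier module be minimal in the support of $(\sC_+)^h\sF$ for $h\gg0$; the existence of $\tau(\sF,\sC)$ is then implicit in the statement. The second is that $\tau(H^0_\p(\sF))$ exist for each associated prime $\p$, that is, whenever $\sigma_\p(\sF)\ne0$.

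The second condition implies our hypothesis. Indeed, in the affine case, the sum of the modules $\tau(H^0_\p(M))$ is large in $M$, since $\sigma_\p(H^0_\p(M))=\sigma_\p(M)$. It lies in every large $N\subset M$, since $N\cap H^0_\p(M)$ is large in $H^0_\p(M)$. So this sum is $\tau(M)$, and Corollary \ref{cor.B} covers both cases.
\end{remark}

\begin{thebibliography}{BBST26}

\bibitem[And93]{Andre}
M.~Andr\'e, \emph{Homomorphismes r\'eguliers en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 643--646.

\bibitem[BBST26]{BBST}
B.~Bhatt, M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-finite schemes have a dualizing complex}, arXiv:2604.20005.

\bibitem[BS19]{BS}
M.~Blickle and A.~St\"abler, \emph{Functorial test modules}, J. Pure Appl. Algebra \textbf{223} (2019), 1766--1800.

\bibitem[CS25]{Pristine}
J.~Carvajal-Rojas and A.~St\"abler, \emph{On pristine morphisms}, arXiv:2512.06063.

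\bibitem[CS26]{CRS}
J.~Carvajal-Rojas and A.~St\"abler, \emph{Pulling back Cartier structures along regular maps}, arXiv:2604.18568.

\bibitem[Fed83]{Fed}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Gly98]{Gly}
D.~G. Glynn, \emph{The modular counterparts of Cayley's hyperdeterminants}, Bull. Austral. Math. Soc. \textbf{57} (1998), 479--492.

\bibitem[HH90]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[Kat26]{EKatz}
E.~Katz, \emph{Four ways of looking at Glynn's determinant formula}, arXiv:2612.48655.

\bibitem[Kat70]{NKatz}
N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Kun69]{Kunz}
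E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Len17]{Len}
H.~Lenstra, \emph{The unit theorem for finite-dimensional algebras}, arXiv:1703.07273.

\bibitem[MR10]{MR}
J.~Majadas and A.~G. Rodicio, \emph{Smoothness, regularity and complete intersection}, London Math. Soc. Lecture Note Ser. 373, Cambridge University Press, 2010.

\bibitem[Rad92]{Radu}
N.~Radu, \emph{Une classe d'anneaux noeth\'eriens}, Rev. Roumaine Math. Pures Appl. \textbf{37} (1992), 79--82.

\bibitem[SS75]{SS}
G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[St\"a17]{Sta}
A.~St\"abler, \emph{Test module filtrations for unit $F$-modules}, J. Algebra \textbf{477} (2017), 435--471.

\bibitem[Sun08]{Sun}
X.~Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. \textbf{173} (2008), 427--447.

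\bibitem[Tak26]{Tak}
D.~Takeuchi, \emph{Bernstein--Sato theory for D-modules in positive characteristic}, arXiv:2604.14584.

\bibitem[Tat52]{Tate}
J.~Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. \textbf{3} (1952), 400--406.

\bibitem[Tyc88]{Tyc}
A.~Tyc, \emph{Differential basis, $p$-basis, and smoothness in characteristic $p>0$}, Proc. Amer. Math. Soc. \textbf{103} (1988), 389--394.

\end{thebibliography}

\end{document}
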